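\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\def\11{{\mathbf 1}}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathscr A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cZ{{\mathcal Z}}
\newcommand{\cCexp}{{\mathscr C}^{\mathrm{exp}}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rs}[1]{$(\mathrm R_{#1})$}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
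\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Distributions and wave front sets in small characteristic]
{Distributions and wave front sets in small positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a $p$-adic field, the Fourier transform of an algebraic measure is locally constant on a dense Zariski open set, and its wave front set lies in an isotropic variety. Both statements fail over every field $\FF_q((t))$. We find the statements that replace them and prove them for all $q$ and in all degrees, assuming resolution of singularities. They hold for a class of distributions which is stable under Fourier transformation. The singular support of such a distribution lies in a hypersurface over a subfield of $p^e$-th powers. For odd $p$, its projectivized wave front set has Hausdorff dimension less than the number of variables, and this bound is sharp. The proofs rest on the fact that, in positive characteristic, the additive character can be expressed through volumes of algebraic varieties. Some results in low dimension are unconditional. Finally, we deduce generic smoothness of the Fourier transform of $\psi(P)$ from the rationality of Igusa's zeta functions alone.
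\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $K$ be a non-archimedean local field, $\psi$ a nontrivial additive character of $K$, and $P$ a polynomial in $n$ variables. If $K$ has characteristic zero, then the Fourier transform of $\psi(P)$ is locally constant on a dense Zariski open subset of $K^n$. This was shown by Hrushovski and Kazhdan \cite{HK} and by Cluckers and Loeser \cite{CL}. Aizenbud and Drinfeld \cite{AD} proved, with Hironaka's theorem, that this distribution is $\WF$-holonomic: its wave front set, in the sense of Heifetz \cite{He}, lies in an isotropic subvariety of the cotangent bundle. Cluckers, Halupczok, Loeser and Raibaut \cite{CHLR} extended generic smoothness to the distributions of $\cCexp$-class, which are stable under Fourier transformation. Aizenbud and Cluckers \cite{AC} then proved that all of these are $\WF$-holonomic. Together, these results are the non-archimedean substitute for the theory of holonomic $D$-modules.

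The theory extends to $\FF_q((t))$ when the characteristic $p$ is large in terms of the data, in particular of the degree of $P$. For a fixed field $\FF_q((t))$ and arbitrary data, no such theory is available; see the survey \cite{Cl}. The lack of resolution of singularities is not the only obstacle, because the statements themselves are false. Already the Fourier transform of the image of the Haar measure under $x\mapsto x^p$ is singular on a Zariski dense set. Accordingly, two steps of the usual arguments break down even when resolutions are given. Sard's lemma fails, and a phase which is a unit times a monomial cannot be made monomial when $p$ divides all the exponents.

\subsection{}
The aim of this paper is to determine what remains true over $K=\FF_q((t))$. Our main theorems are conditional on resolution of singularities in characteristic $p$, in the form of Definition \ref{def:R}. They involve no condition on $p$ or on the degrees, except that the bound on wave front sets is weaker for $p=2$.

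\medskip

In Section \ref{sec:thin} we replace proper Zariski closed sets by \emph{thin} sets. A subset of $K^m$ is thin if, for some $e$, it lies in a hypersurface of $K^m$ regarded as a vector space over the field of $p^e$-th powers. Thin sets are nowhere dense and of measure zero. Theorem \ref{thm:const} says that oscillatory integrals in an algebraic family are locally constant outside a thin set of parameters, on neighborhoods that do not depend on how the integrals are truncated. Its proof has two ingredients. The first is that the characteristic function of $\ker\psi$ is, up to a constant, the volume of the fibers of a smooth morphism (Proposition \ref{prop:psi}). This removes the oscillation altogether, so that no normal form for wildly ramified phases is needed. The second is to resolve the fiber over a generic point whose field has $t$ as a $p$-basis. This makes up for the failure of Sard's lemma.

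\medskip

In Section \ref{sec:class} we introduce distributions of $\cA$-class. As in \cite{CHLR}, they are defined by a condition on their values on balls. The class contains the algebraic measures and is stable under partial Fourier transforms, proper push-forwards and multiplication by $\psi(P)$. By Theorem \ref{thm:smooth}, the singular support of a distribution of $\cA$-class is thin. In particular, Theorem A of \cite{AD} holds in every characteristic once the Zariski open set is replaced by the complement of a closed thin set (Corollary \ref{cor:AD}).

\medskip

Section \ref{sec:WF} treats holonomicity. In characteristic zero, the image of the wave front set in $K^n\times\PP^{n-1}(K)$ has dimension at most $n-1$. We show in Theorem \ref{thm:hol} that, for odd $p$ and for distributions of $\cA$-class, its Hausdorff dimension is less than $n$. This dimension can be arbitrarily close to $n$, and isotropy cannot be kept (Examples \ref{ex:sharp} and \ref{ex:isotropy}). For $p=2$ we only obtain the bound $n+1$, and we do not know whether it is optimal.

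\medskip

Finally, in Section \ref{sec:zeta} we drop resolution and assume only that Igusa's zeta functions over $K$ are rational. We deduce that the Fourier transform of $\psi(P)$ is locally constant on a dense open set.

\subsection{}
We have not been able to remove the resolution hypothesis. It is a theorem in dimension at most three, and Corollary \ref{cor:uncond} lists the unconditional statements that follow. The report \cite{JS} sketches a proof of resolution over perfect fields whose characteristic is large compared with the dimension, and mentions the release of a formalized proof in arbitrary characteristic. We use neither. Our hypothesis concerns imperfect fields and normal crossings boundaries, and we do not claim that it is covered by those works.

Several of our tools come from elsewhere. The unipotent group in Proposition \ref{prop:psi} was studied by Oesterl\'e \cite{Oe}, and that proposition is a form of the classical description of the $p$-torsion of the Brauer group of $K$ by the Cartier operator. The generic point of Section \ref{sec:generic} is a relative perfection in the sense of Kato \cite{Ka}. Resolution of singularities was combined with descent along $p$-th powers by Denef and Schoutens \cite{DS}, in their work on the existential theory of $\FF_p[[t]]$. The idea of bounding a microlocal support through the generic behavior of a Radon transform along hypersurfaces of higher degree is due to Beilinson \cite{Be}, for \'etale sheaves.

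\section{Thin sets and generic constancy of integrals}\label{sec:thin}

From now on $K=\FF_q((t))$ has characteristic $p$, and $\cO=\FF_q[[t]]$. We write $\ord$ for the valuation and $|a|=q^{-\ord a}$. On tuples, $\ord$ is the minimum and $|\cdot|$ the maximum over the entries. Put $B_r(x)=x+t^r\cO^n$ for $x\in K^n$ and $r\in\ZZ$. The Haar measure gives volume $1$ to $\cO^n$. A top form $\omega$ on a smooth $K$-variety $X$ defines a measure $|\omega|$ on $X(K)$, for which nowhere dense subvarieties are negligible.

Let $\zeta=e^{2\pi i/p}$ and
$$
\psi\Big(\sum_j a_jt^j\Big)=\zeta^{\Tr_{\FF_q/\FF_p}(a_{-1})}.
$$
This character is trivial on $\cO$ and nontrivial on $t^{-1}\cO$. Every additive character of $K$ has the form $a\mapsto\psi(ca)$, so this choice is no restriction. Fix $\theta\in K$ with $\psi(\theta)=\zeta$.

\subsection{Thin sets}

For $e\geq0$ we always write $Q=p^e$, and we let $K_e=\FF_q((t^Q))$ be the field of $Q$-th powers in $K$. Each $a\in K$ can be written in a unique way as
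$$
a=\sum_{i=0}^{Q-1}t^ia_i^Q,\qquad a_i\in K.
$$
We call the $a_i$ the \emph{components of level $e$} of $a$. The $a_i^Q$ are linear coordinates on $K$ over $K_e$.

Fix $m$ and put $\AA_e=\AA_K^{mQ}$. Applied to each entry, the formula above defines a morphism $\iota_e:\AA_e\to\AA_0=\AA^m$ which is a homeomorphism on $K$-points. The morphism $\iota_{e+1}$ factors through $\iota_e$, by means of the morphism $\AA_{e+1}\to\AA_e$ given in each entry by $a_i=\sum_{j=0}^{p-1}t^j(a'_{i+jQ})^p$. The latter is bijective on $K$-points, hence dominant.

\begin{defn}
A subset $\Sigma$ of $K^m$ is \emph{thin of level $e$} if a nonzero polynomial on $\AA_e$ vanishes on $\iota_e^{-1}(\Sigma)\subset\AA_e(K)$. It is \emph{thin} if it is thin of some level.
\end{defn}

The map $a\mapsto a^Q$ is a field isomorphism $K\to K_e$. Hence $\Sigma$ is thin of level $e$ if and only if it lies in the zero set of a nonzero polynomial on the $K_e$-vector space $K^m$. We call such polynomials \emph{$K_e$-polynomials}.

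\begin{lem}\label{lem:thin}
\begin{enumerate}
\item The common zero set in $K^m$ of a family of $K_e$-polynomials is a finite union of $K_e$-analytic submanifolds. Such a submanifold, of dimension $\delta$, has Hausdorff dimension $\delta/Q$.
\item Closures and finite unions of thin sets are thin.
\item A thin set of level $e$ has Hausdorff dimension at most $m-1/Q$. It is nowhere dense and of measure zero.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be the reduced Zariski closure over $K_e$ of the zero set in (1). Since its rational points are dense, $Y$ is geometrically reduced, so its smooth locus is dense. The rational points of the smooth locus form a finite union of submanifolds of dimension at most $\dim Y$. The remaining points are treated by induction on $\dim Y$. The unit ball of $K_e$ is a disjoint union of $q^j$ balls of radius $q^{-jQ}$. Therefore $K_e^\delta$ has Hausdorff dimension $\delta/Q$, and (1) follows.

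By dominance of $\AA_{e+1}\to\AA_e$, a thin set of level $e$ is thin of every higher level. This gives (2). Assertion (3) follows from (2) and from the proof of (1), in which now $\dim Y\leq mQ-1$.
\end{proof}

\subsection{The generic point}\label{sec:generic}

Let $F$ be the union of the function fields $K(\AA_e)$ for $e\geq0$. The subfield $F^p(t)$ contains $K$ and the coordinates on every $\AA_e$. Thus $F=F^p(t)$. Moreover, $t$ is not a $p$-th power in $F$, so that $[F:F^p]=p$ and $F^{1/p}=F(t^{1/p})$. By MacLane's criterion, an extension of $F$ in which $t$ is not a $p$-th power is separable over $F$.

The next lemma is our substitute for Sard's lemma.

\begin{lem}\label{lem:sard}
Let $\cB$ be a scheme of finite type over $\AA_e$. Suppose that no point of $\cB_F$ has a residue field which is separable over $F$. Then the image $\Sigma$ of $\cB(K)$ in $K^m$ is thin.
\end{lem}
\begin{proof}
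Suppose not. By Lemma \ref{lem:thin}(2), there is an ultrafilter on $\Sigma$ which contains no thin set. Let $K^*$ be the corresponding ultrapower of $K$. For each $e'$, the components of level $e'$ of the points of $\Sigma$ define a $K$-algebra homomorphism $K[\AA_{e'}]\to K^*$. These homomorphisms are compatible. They are injective because no thin set belongs to the ultrafilter. Hence they give an embedding $F\subset K^*$. This extension is separable, since $t$ is not a $p$-th power in $K^*$.

Choose a point of $\cB(K)$ above each point of $\Sigma$. As $\cB$ is covered by finitely many affine schemes of finite type, these choices define a $K^*$-point of $\cB_F$. The residue field of its image lies between $F$ and $K^*$, and so it is separable over $F$. This is a contradiction.
\end{proof}

\subsection{The resolution hypothesis}

\begin{defn}\label{def:R}
Write \Rs{d} for the following statement. Let $E$ be a field of characteristic $p$ with $[E:E^p]=p$, and let $U$ be a smooth affine $E$-scheme of pure dimension at most $d$. Then some dense open subset of $U$ is isomorphic to the complement of a strict normal crossings divisor in a regular projective $E$-scheme.
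\end{defn}

Here a divisor has strict normal crossings if, at each point, the local equations of the components through that point are part of a regular system of parameters. Smoothness over $E$ is not required, and cannot be achieved in general.

\begin{remark}\label{rem:R3}
Statement \Rs{3} is a theorem. By \cite{CP}, a reduced quasi-projective threefold over a field $E$ with $[E:E^p]<\infty$ has a projective resolution of singularities. The same holds in lower dimension \cite{CJS}. Also by \cite{CJS}, a nowhere dense reduced closed subscheme of dimension at most two of a regular excellent scheme can be turned into a strict normal crossings divisor on a regular scheme, by a projective morphism which is an isomorphism over its complement. One applies the first result to a projective closure of $U$, and the second to the boundary.
\end{remark}

\subsection{The additive character as a volume}

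Consider the morphism $A:\AA^p\to\AA^1$ and the form $\eta$ given by
$$
A(w)=\sum_{i=0}^{p-1}t^iw_i^p-w_{p-1},\qquad \eta=dw_0\wedge\dots\wedge dw_{p-2}.
$$
Since $dA=-dw_{p-1}$, the morphism $A$ is smooth and $\eta$ is a nowhere vanishing top form on each fiber.

\begin{prop}\label{prop:psi}
There is a real number $c>0$ such that, for all $a\in K$,
$$
\int_{A^{-1}(a)(K)}|\eta|=
\begin{cases} c&\text{if }\psi(a)=1,\\ 0&\text{otherwise.}\end{cases}
$$
\end{prop}
\begin{proof}
On $K$-points we have $A=(1-C)\circ\iota_1$, where $C(b)$ is the last component of level $1$ of $b$. Explicitly,
$$
C\Big(\sum_j b_jt^{j-1}\Big)=\sum_j b_{pj}^{1/p}\,t^{j-1}.
$$
The operator $C$ preserves the three summands of
$$
K=t^{-2}\FF_q[t^{-1}]\ \oplus\ \FF_q\,t^{-1}\ \oplus\ \cO.
$$
On the first one it is locally nilpotent, so $1-C$ is bijective there. On the second one, $1-C$ acts by $b_0\mapsto b_0-b_0^{1/p}$, whose image is the kernel of the trace. On the third one, $1-C$ is surjective: the equations $b_j-b_{pj}^{1/p}=a_j$ for $j\geq1$ are solved by putting $b_j=0$ for $p\nmid j$, and then $b_{pj}=(b_j-a_j)^p$.

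Hence the homomorphism $A$ has image $\ker\psi$ on $K$-points. Its kernel is a closed subgroup of $\iota_1^{-1}(t^{-1}\cO)$, so it is a nonempty compact manifold, of some finite volume $c>0$. The nonempty fibers are translates of this kernel, and $\eta$ is invariant under translations.
\end{proof}

\subsection{Generic constancy}

For $N\geq1$, let $\RV_N$ be the countable set $K/(1+t^N\cO)$, where the group acts by multiplication. Let $\rv_N:K\to\RV_N$ be the quotient map. We apply it to tuples entry by entry.

\begin{defn}\label{def:family}
A \emph{family of dimension $d$} over $\AA^m$ is a tuple $(X,\omega,f,g)$ of the following kind. The scheme $X$ is affine and smooth of pure relative dimension $d$ over $\AA^m$. The form $\omega$ is a regular relative top form, and $f$ and $g=(g_1,\dots,g_\ell)$ are regular functions on $X$. We write $X_y$ for the fiber over $y\in K^m$.
\end{defn}

\begin{thm}[Generic constancy]\label{thm:const}
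Let $(X,\omega,f,g)$ be a family of dimension $d$ over $\AA^m$. Assume \Rs{d+p-1}, or only \Rs{d} if $f=0$. Then there is a closed thin set $\Sigma\subset K^m$ with the following property. For each $y_0\in K^m\setminus\Sigma$ and each $N\geq1$ there is a neighborhood $V$ of $y_0$ such that, for every function $H:\RV_N^\ell\to\CC$, the quantity
$$
\int_{X_y(K)}|H(\rv_N g)|\,|\omega|\ \in[0,\infty]
$$
is independent of $y\in V$. When it is finite, the integral
$$
\int_{X_y(K)}H(\rv_N g)\,\psi(f)\,|\omega|
$$
is also independent of $y\in V$.
\end{thm}

For the applications it is essential that $\Sigma$ does not depend on $N$, and that $V$ does not depend on $H$.

\begin{proof}
In the first three steps we suppose that $f=0$.

\emph{Step 1: a model.} The scheme $X_F$ is smooth of pure dimension $d$ over $F$. Choose a dense affine open $U\subset X_F$ such that, on each connected component of $U$, each of $g_1,\dots,g_\ell,\omega$ is either zero or nowhere zero. By \Rs{d}, after shrinking $U$ we have $U=Z\setminus D$, where $Z$ is regular and projective over $F$ and $D=\bigcup_jD_j$ is a strict normal crossings divisor.

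These data are defined over some $K(\AA_e)$, and they spread out over a dense open $S\subset\AA_e$. We obtain a projective morphism $\cZ\to S$ and effective Cartier divisors $\cD_j$ on $\cZ$ with the following properties. The scheme $\cU=\cZ\setminus\bigcup_j\cD_j$ is open in $X\times_{\AA^m}S$ and dense in every fiber over $S$. The scheme $\cZ$ is a finite disjoint union of open subschemes, such that on the trace of $\cU$ on each of them, each of $g_1,\dots,g_\ell,\omega$ is zero or nowhere zero.

\emph{Step 2: smoothness at rational points.} For a set $J$ of indices put $\cD_J=\bigcap_{j\in J}\cD_j$, with $\cD_\emptyset=\cZ$, and define $D_J$ likewise. Let $\cB\subset\cZ$ be the union over all $J$ of the closed sets where $\cD_J\to S$ is not smooth of relative dimension $d-|J|$.

Let $z\in Z$ have a residue field which is separable over $F$. Each $D_J$ passing through $z$ is regular, of dimension $d-|J|$. A scheme of finite type over a field is smooth at every regular point with separable residue field \cite[Tag 00TV]{St}. So these $D_J$ are smooth over $F$ at $z$, and $z\notin\cB_F$. By Lemma \ref{lem:sard}, the image of $\cB(K)$ in $K^m$ is thin. Let $\Sigma$ be a closed thin set which contains this image and the set $\iota_e(\AA_e(K)\setminus S(K))$.

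\emph{Step 3: local triviality.} Let $y_0=\iota_e(s_0)$ lie outside $\Sigma$, and fix $N$. No point $z$ of $\cZ_{s_0}(K)$ lies in $\cB$. Hence the local equations of the $\cD_j$ through $z$ are part of a system $z_1,\dots,z_d$ of \'etale coordinates over $S$, centered at $z$. By the inverse function theorem, these coordinates identify a neighborhood of $z$ in $\cZ(K)$ with the product of a ball around $s_0$ and a ball in $K^d$. We may suppose that this chart meets no other $\cD_j$.

The local ring of $\cZ$ at $z$ is regular, and so it is factorial. Hence, on a small enough chart, each $g_i$ is either zero or a unit times a Laurent monomial in $z_1,\dots,z_d$. The same is true of $\omega/(dz_1\wedge\dots\wedge dz_d)$. Shrinking the chart, we may suppose that $\rv_N$ is constant on each of these units.

The compact set $\cZ_{s_0}(K)$ is covered by finitely many such charts. It can therefore be partitioned into finitely many sets $\{s_0\}\times C_\nu$, each contained in one chart, with $C_\nu$ compact and open in $K^d$. For a small ball $V'$ around $s_0$, consider the compact open subsets $V'\times C_\nu$ of $\cZ(K)$, each taken in its own chart. Their pairwise intersections are compact and miss the fiber over $s_0$. So does the complement of their union in the preimage of $V'$, since $\cZ\to S$ is projective. After shrinking $V'$, these sets therefore form a partition of the preimage of $V'$.

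Let $s\in V'$ and $y=\iota_e(s)$. Up to negligible sets, $X_y(K)$ is the disjoint union of the $\{s\}\times C_\nu$. On each of them, the function $\rv_Ng$ and the measure $|\omega|$ are given by expressions in $z_1,\dots,z_d$ which do not involve $s$. So $V=\iota_e(V')$ is as desired.

\emph{Step 4: arbitrary $f$.} For $j=0,\dots,p-1$, let $X^{j}\subset X\times\AA^p$ be defined by $A(w)=f-j\theta$. It is smooth over $X$, and $(X^j,\omega\wedge\eta,0,g)$ is a family of dimension $d+p-1$. By Proposition \ref{prop:psi} and Fubini's theorem, the image of $|\omega\wedge\eta|$ under $X^j_y(K)\to X_y(K)$ is $c$ times the restriction of $|\omega|$ to the set where $\psi(f)=\zeta^j$. Consequently,
\begin{align*}
\int_{X_y(K)}|H(\rv_Ng)|\,|\omega|&=c^{-1}\sum_{j}\int_{X^j_y(K)}|H(\rv_Ng)|\,|\omega\wedge\eta|,\\
\int_{X_y(K)}H(\rv_Ng)\,\psi(f)\,|\omega|&=c^{-1}\sum_{j}\zeta^j\int_{X^j_y(K)}H(\rv_Ng)\,|\omega\wedge\eta|,
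\end{align*}
where the second equality holds when the first quantity is finite. We conclude by applying the first three steps to the $p$ families $X^j$.
\end{proof}

\section{Distributions of $\cA$-class and their singular supports}\label{sec:class}

\subsection{Distributions of $\cA$-class}

A distribution on $K^n$ is a linear form $u$ on the space $\cS(K^n)$ of locally constant functions with compact support. Its Fourier transform is defined by $\langle\cF u,\varphi\rangle=\langle u,\cF\varphi\rangle$, where $\cF\varphi(x)=\int\varphi(\xi)\psi(\xi\cdot x)\,d\xi$. Its \emph{singular support} is the complement of the largest open set on which $u$ is given by a locally constant function. Following \cite{CHLR}, we call
$$
D_u(x,r)=\langle u,\11_{B_r(x)}\rangle
$$
the \emph{$B$-function} of $u$. If $\varphi\in\cS(K^n)$ is invariant under $t^l\cO^n$, then
\begin{equation}\label{eq:eval}
\langle u,\varphi\rangle=q^{nl}\int_{K^n}\varphi(x)D_u(x,l)\,dx .
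\end{equation}

\begin{defn}\label{def:class}
A \emph{presentation of dimension $d$} of a distribution $u$ on $K^n$ consists of a family $(X,\omega,f,g)$ of dimension $d$ over $\AA^n$, an integer $N\geq1$ and a function $H:\ZZ\times\RV_N^\ell\to\CC$, subject to two conditions for each $r\in\ZZ$:
\begin{enumerate}
\item the function $x\mapsto\int_{X_x(K)}|H(r,\rv_Ng)|\,|\omega|$ is locally bounded on $K^n$;
\item for all $x\in K^n$ one has $D_u(x,r)=\int_{X_x(K)}H(r,\rv_Ng)\,\psi(f)\,|\omega|$.
\end{enumerate}
We say that $u$ is \emph{of $\cA$-class} if it has a presentation.
\end{defn}

Since $H$ is arbitrary, the integrand may involve inequalities between valuations, complex powers of norms and multiplicative characters.

\begin{example}[Algebraic measures]\label{ex:alg}
Let $Y$ be a smooth $K$-variety of pure dimension $d$, with a regular top form $\omega$ and a regular function $f$. Let $\phi:Y\to\AA^n$ be a morphism such that $\phi_*|\omega|$ is finite on compact sets; this holds if $\phi$ is proper. We call
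$$
\mu=\phi_*\big(\psi(f)|\omega|\big)
$$
an \emph{algebraic measure of dimension $d$} with phase $f$. For instance, $\psi(P)\,dx$ and $|P|\,dx$ are algebraic measures of dimension $n$. Replacing $Y$ by a dense open subset, we may suppose that it is affine. We have
\begin{align}
D_\mu(x,r)&=\int_{Y(K)}\11_{\ord(\phi-x)\geq r}\ \psi(f)\,|\omega|,\notag\\
D_{\cF\mu}(\xi,r)&=q^{-nr}\int_{Y(K)}\11_{\ord\phi\geq-r}\ \psi(f+\xi\cdot\phi)\,|\omega|.\label{eq:Fmu}
\end{align}
Thus both $\mu$ and $\cF\mu$ have presentations of dimension $d$, with $X=Y\times\AA^n$.
\end{example}

\subsection{Stability}

\begin{prop}\label{prop:stable}
The distributions of $\cA$-class are stable under full and partial Fourier transforms, under multiplication by $\psi(P)$ for a polynomial $P$, and under push-forward by polynomial maps which are proper on $K$-points.
\end{prop}
\begin{proof}
Each of these operations has the form $u\mapsto u\circ T$, for a linear map $T:\cS(K^{n'})\to\cS(K^n)$. In each case the function $\varphi_{y,r}=T(\11_{B_r(y)})$ can be written as
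$$
\varphi_{y,r}(x)=H'\big(r,\rv_1g'(x,y)\big)\,\psi\big(f'(x,y)\big),
$$
with a polynomial $f'$ and a tuple of polynomials $g'$. For the Fourier transform in the first $n_1$ variables, write $x=(x',x'')$ and $y=(y',y'')$. Then $\varphi_{y,r}(x)$ equals
$$
q^{-n_1r}\,\11_{\ord x'\geq-r}\,\11_{\ord(x''-y'')\geq r}\,\psi(y'\cdot x').
$$
For multiplication by $\psi(P)$ it equals $\11_{\ord(x-y)\geq r}\,\psi(P(x))$. For push-forward by $\phi$ it equals $\11_{\ord(\phi(x)-y)\geq r}$.

Fix $r\in\ZZ$ and $j\geq0$. As $y$ runs over $B_{-j}(0)$, only finitely many functions $\varphi_{y,r}$ occur. Choose $l(r,j)$ such that all of them are invariant under $t^{l(r,j)}\cO^n$. Apply (\ref{eq:eval}) to $\varphi_{y,r}$ with $l=l(r,\max(0,-\ord y))$, which is a function of $r$ and $\rv_1y$, and insert a presentation of $u$. This expresses $D_{u\circ T}(y,r)$ in the form required by Definition \ref{def:class}(2), for the family
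$$
\big(X\times\AA^{n'},\ \omega\wedge dx,\ f+f',\ (g,g',y)\big)
$$
over $\AA^{n'}$. For fixed $r$ and bounded $y$, only finitely many $l$ and $\varphi_{y,r}$ are involved. Hence condition (1) for $u$ implies condition (1) for $u\circ T$, and it also justifies the use of Fubini's theorem.
\end{proof}

\subsection{Generic smoothness}

\begin{lem}\label{lem:flat}
Let $u$ be a distribution on $K^n$ and let $V$ be a ball. Suppose that $D_u(\cdot,r)$ is constant on $V$ for all sufficiently large $r$. Then $u$ is given on $V$ by a constant function.
\end{lem}
\begin{proof}
For large $r$, the ball $V$ is a disjoint union of balls $B_r(x)$, on all of which $u$ takes the same value. That value must be $q^{-nr}\langle u,\11_V\rangle/\vol(V)$.
\end{proof}

\begin{thm}[Singular supports]\label{thm:smooth}
Let $u$ be a distribution of $\cA$-class, with a presentation of dimension $d$. Assume \Rs{d+p-1}, or only \Rs{d} if $f=0$ in this presentation. Then the singular support of $u$ is thin.
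\end{thm}
\begin{proof}
Let $\Sigma$ be given by Theorem \ref{thm:const} for the family of the presentation. Apply that theorem to all the functions $H(r,\cdot)$. Each point outside $\Sigma$ then lies in a ball on which $D_u(\cdot,r)$ is constant for every $r$. We conclude by Lemma \ref{lem:flat}.
\end{proof}

\begin{cor}[Fourier transforms of algebraic measures]\label{cor:AD}
Let $\mu$ be an algebraic measure of dimension $d$ on $K^n$, and assume \Rs{d+p-1}. Then $\cF\mu$ is locally constant outside a closed thin set. In particular, it is locally constant on a dense open set of full measure. If $\mu$ has phase $0$ and is invariant under dilation by $\cO^\times$, then \Rs{d} suffices.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:smooth} to the presentation (\ref{eq:Fmu}). In the invariant case, $\psi(\xi\cdot\phi)$ can be replaced in (\ref{eq:Fmu}) by the mean of $\psi(a\,\xi\cdot\phi)$ over $a\in\cO^\times$. This mean depends only on $\ord(\xi\cdot\phi)$, so we get a presentation with $f=0$.
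\end{proof}

\begin{example}\label{ex:sharp}
We show that thin sets of arbitrarily high level are needed. Let $e\geq1$. Let $\mu$ be the image of the Haar measure under the proper morphism $\AA^1\to\AA^n$ which sends $x$ to $(x^Q,0,\dots,0)$. Then $\mu$ is a Haar measure on the closed subgroup $K_e\times\{0\}$, and so $\cF\mu$ is a Haar measure on the annihilator of that subgroup. If $a\in K$ has components $a_i$ of level $e$, then $\psi(ax^Q)=\psi(a_{Q-1}x)$. The annihilator is therefore
$$
\{a\in K\mid a_{Q-1}=0\}\times K^{n-1}.
$$
This set is nowhere dense and is the support of $\cF\mu$, so it is also its singular support. It is Zariski dense in $K^n$, and its Hausdorff dimension is $n-p^{-e}$.
\end{example}

\section{$\WF$-holonomicity}\label{sec:WF}

\subsection{Wave front sets and quadrics}

We use the wave front set of \cite{He} and \cite{CHLR} for the group $\Lambda=K^\times$; it contains the wave front sets for all other choices of $\Lambda$. Thus a pair $(x_0,\xi_0)$ with $\xi_0\neq0$ lies outside $\WF(u)$ if there are neighborhoods $U$ of $x_0$ and $V$ of $\xi_0$ with the following property. For each $\varphi\in\cS(U)$ and all $\lambda\in K$ of sufficiently large norm,
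$$
\langle u,\ x\mapsto\varphi(x)\psi(\lambda\,\xi\cdot x)\rangle=0\qquad\text{for all }\xi\in V.
$$
Let $\PP\WF(u)$ be the image of $\WF(u)$ in $K^n\times\PP^{n-1}(K)$. Its projection to $K^n$ is the singular support of $u$, see \cite[Section 2]{CHLR}.

Let $\cP$ be the $K$-vector space of polynomials of degree at most $2$ in $X=(X_1,\dots,X_n)$. For $\varphi\in\cS(K^n)$, $h\in\cP$ and $r\in\ZZ$, put
$$
R_\varphi(h,r)=\langle u,\ \varphi\cdot\11_{\ord h\geq r}\rangle .
$$

\begin{defn}\label{def:exc}
A closed set $\Sigma\subset\cP$ is \emph{exceptional} for $u$ if, for each $h\in\cP\setminus\Sigma$ and each $\varphi\in\cS(K^n)$, there is a neighborhood of $h$ on which $R_\varphi(\cdot,r)$ is constant for every $r\in\ZZ$.
\end{defn}

The next two results hold for arbitrary distributions and do not use resolution of singularities.

\begin{lem}\label{lem:tangent}
Let $\Sigma$ be exceptional for $u$, and let $(x_0,\xi_0)$ be in $\WF(u)$. Then every $h\in\cP$ with $h(x_0)=0$ and $dh(x_0)=\xi_0$ lies in $\Sigma$.
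\end{lem}
\begin{proof}
Suppose that such an $h$ lies outside $\Sigma$. After a translation we may suppose that $x_0=0$, so that $h=\xi_0\cdot X+B(X)$ for a quadratic form $B$. Write $\|\cdot\|$ for the largest norm of a coefficient. Put $\varphi_0=\11_{\cO^n}$. Choose $\varepsilon=q^{-j}$ such that $R_{\varphi_0}(h',r)=R_{\varphi_0}(h,r)$ for all $r$ and all $h'$ with $\|h'-h\|\leq\varepsilon$.

Let $\varphi_1$ be the characteristic function of $\{x\in\cO^n\mid|h(x)|\leq\varepsilon\}$. This set does not change if $h$ is replaced by such an $h'$. Let $|\lambda|>1/\varepsilon$, and choose $r\geq j$ with $\lambda t^r\in\cO$. Then
\begin{equation}\label{eq:van}
\langle u,\varphi_1\psi(\lambda h')\rangle=\sum_{a\in t^j\cO/t^r\cO}\psi(\lambda a)\,R_{\varphi_0}(h'-a,r)=0,
\end{equation}
because $R_{\varphi_0}(h'-a,r)$ is independent of $a$, while $a\mapsto\psi(\lambda a)$ is a nontrivial character of $t^j\cO$.

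Let $U\subset\cO^n$ be a ball around $0$ on which $\varphi_1=1$ and on which $B$ is Lipschitz with constant $\varepsilon$. Let $\varphi\in\cS(U)$ and $|\xi-\xi_0|\leq\varepsilon$, and consider
$$
G(x)=\varphi(x)\,\psi\big(\lambda(\xi\cdot x-h(x))\big).
$$
The function $\xi\cdot x-h(x)$ is Lipschitz with constant $\varepsilon$ on $U$. Hence, once $|\lambda|$ exceeds a bound which does not depend on $\xi$, the function $G$ is invariant under translations of norm at most $(|\lambda|\varepsilon)^{-1}$. On $\cO^n$ it is then a finite sum $\sum_v c_v\psi(v\cdot x)$ with $|v|\leq|\lambda|\varepsilon$. It follows that
$$
\varphi(x)\psi(\lambda\,\xi\cdot x)=\sum_vc_v\,\varphi_1(x)\,\psi\big(\lambda(h(x)+\lambda^{-1}v\cdot x)\big).
$$
By (\ref{eq:van}), $u$ vanishes on each term. So $(0,\xi_0)\notin\WF(u)$, which is a contradiction.
\end{proof}

\subsection{The dimension of the wave front set}

Put $\epsilon_p=0$ if $p$ is odd, and $\epsilon_2=1$.

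\begin{prop}\label{prop:dim}
Let $u$ be a distribution on $K^n$ which has an exceptional set that is thin of level $e$. Then $\PP\WF(u)$ has Hausdorff dimension at most $n+\epsilon_p-p^{-e}$.
\end{prop}
\begin{proof}
In this proof, manifolds, tangent spaces and dimensions are taken over $K_e$. Let $\Delta$ be a nonzero $K_e$-polynomial on $\cP$ which vanishes on the exceptional set. By symmetry it is enough to work in the chart
$$
J=\{(x,\xi)\in K^n\times K^n\mid\xi_n=1\}.
$$
For $(x,\xi)\in J$, $\lambda\in K^\times$ and a quadratic form $B$ over $K$, put
$$
\Psi(x,\xi,\lambda,B)=\lambda\,\xi\cdot(X-x)+B(X-x)\ \in\cP .
$$
Let $W$ be the set of $(x,\xi)\in J$ such that $\Delta(\Psi(x,\xi,\lambda,B))=0$ for all $\lambda$ and $B$. By Lemma \ref{lem:tangent}, $W$ contains $J\cap\WF(u)$. It is the zero set of a family of $K_e$-polynomials. By Lemma \ref{lem:thin}(1), it thus suffices to show that $W$ contains no nonempty submanifold $M$ of dimension at least $(n+\epsilon_p)Q$.

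Suppose that $M$ is such a submanifold. Fix a nonzero $K_e$-linear form $\tau:K\to K_e$. Every $K_e$-linear form on $K$ is then $a\mapsto\tau(\gamma a)$ for a unique $\gamma\in K$.

\emph{Step 1.} We claim that the map $\xi\cdot dx:T_{(x,\xi)}M\to K$ is surjective at some point of $M$. Suppose not. Replace $M$ by a nonempty open subset on which this map has constant rank. After shrinking $M$ further, there is an analytic function $\gamma:M\to K^\times$ such that $\tau(\gamma\,\xi\cdot dx)$ vanishes on $M$. The map
$$
M\times K_e^\times\to K^n\times K^n,\qquad(x,\xi,\rho)\mapsto(x,\ \rho\,\gamma(x,\xi)\,\xi)
$$
is an immersion, because $\xi_n=1$. It pulls back the $1$-form $\tau(\xi\cdot dx)$ to zero. Hence it also pulls back to zero the exterior derivative of this form, which is a nondegenerate alternating form on a space of dimension $2nQ$. So $\dim M+1\leq nQ$, contrary to our assumption.

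\emph{Step 2.} Fix a point $(x,\xi)\in M$ as in Step 1, and put
$$
T=T_{(x,\xi)}M\ \oplus\ K\cdot(0,\xi)\ \subset K^n\times K^n .
$$
Let $T^\perp$ be the set of $(w,v)\in K^n\times K^n$ such that $\tau(w\cdot\dot x+v\cdot\dot\xi)=0$ for all $(\dot x,\dot\xi)\in T$. Then $\dim T^\perp\leq(n-1-\epsilon_p)Q$.

Let $b$ be the Hessian matrix of $B$. As $B$ varies, $b$ runs over all symmetric matrices if $p$ is odd, and over all symmetric matrices with zero diagonal if $p=2$. Restrict $\Psi$ to the points above $M$, and consider its differential at $(x,\xi,1,B)$. Its image contains all quadratic forms in $X-x$. Modulo these, the image consists of the polynomials
$$
-\xi\cdot\dot x+(\dot\xi-b\dot x)\cdot(X-x),\qquad(\dot x,\dot\xi)\in T.
$$
Call $b$ \emph{bad} if this differential is not surjective. In that case there is a nonzero pair $(\gamma,v)\in K\times K^n$ such that $\tau\big(-\gamma\,\xi\cdot\dot x+v\cdot(\dot\xi-b\dot x)\big)$ vanishes on $T$. In other words,
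\begin{equation}\label{eq:bad}
bv=-w-\gamma\xi\qquad\text{for some $w$ with }(w,v)\in T^\perp .
\end{equation}
By Step 1 we have $v\neq0$.

\emph{Step 3.} We show that not every $b$ is bad. Multiplying $(w,v,\gamma)$ by an element of $K_e^\times$, we may suppose that one of the $K_e$-coordinates of some entry $v_i$ equals $1$. The triple $(w,v,\gamma)$ then lies in one of finitely many affine spaces of dimension at most $(n-\epsilon_p)Q-1$. The $i$-th row of $b$ has $n-\epsilon_p$ free entries. Since $v_i\neq0$, equation (\ref{eq:bad}) expresses them as analytic functions of $(w,v,\gamma)$ and of the entries $b_{jk}$ with $j,k\neq i$. Thus the bad matrices lie in finitely many analytic images of spaces whose dimension is smaller than that of the space of all $b$. They form a set of measure zero.

For $b$ not bad, the restriction of $\Psi$ is a submersion at $(x,\xi,1,B)$, and so its image has interior points. This is impossible, since $M\subset W$ and $\Delta\neq0$.
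\end{proof}

We can now prove our second main result.

\begin{thm}[Holonomicity]\label{thm:hol}
Let $u$ be a distribution of $\cA$-class on $K^n$, with a presentation of dimension $d$, and assume \Rs{d+n+p-1}. Then the following hold.
\begin{enumerate}
\item There is a thin set $\Sigma\subset\cP$ such that, for $h\notin\Sigma$, no pair $(x,dh(x))$ with $h(x)=0$ lies in $\WF(u)$.
\item The Hausdorff dimension of $\PP\WF(u)$ is less than $n$ if $p$ is odd, and less than $n+1$ if $p=2$.
\end{enumerate}
If $u$ is an algebraic measure of dimension $d$, then \Rs{d+p-1} suffices, and \Rs{d} suffices if its phase is $0$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:tangent} and Proposition \ref{prop:dim}, it is enough to find a thin exceptional set. Let $(X,\omega,f,g)$, $N$ and $H$ be the presentation. Regard $\cP$ as an affine space, and consider the family
$$
\big(X\times\cP,\ \omega\wedge dx,\ f,\ (g,x,h(x))\big)
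$$
of dimension $d+n$ over $\cP$. Let $\Sigma$ be the set which Theorem \ref{thm:const} provides for it.

Let $h_0\notin\Sigma$ and $\varphi\in\cS(K^n)$. For $N'\geq N$ large enough, $\varphi(x)$ depends only on $\rv_{N'}x$. Fix a compact neighborhood of $h_0$. For each $r$, choose $l(r)$ such that $\varphi\cdot\11_{\ord h\geq r}$ is invariant under $t^{l(r)}\cO^n$ for all $h$ in this neighborhood. For such $h$, formula (\ref{eq:eval}) gives
$$
R_\varphi(h,r)=q^{nl(r)}\int_{X(K)}\varphi(x)\,\11_{\ord h(x)\geq r}\ H(l(r),\rv_Ng)\,\psi(f)\,|\omega\wedge dx| .
$$
The integral converges absolutely by Definition \ref{def:class}(1). Apart from the factor $\psi(f)$, the integrand is a function of $\rv_{N'}(g,x,h(x))$. By Theorem \ref{thm:const}, all the functions $R_\varphi(\cdot,r)$ are constant on one neighborhood of $h_0$. So $\Sigma$ is exceptional.

If $u$ is an algebraic measure as in Example \ref{ex:alg}, we argue in the same way with the family $(Y\times\cP,\omega,f,(\phi,h\circ\phi))$, which has dimension $d$, and with the formula
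\[
R_\varphi(h,r)=\int_{Y(K)}(\varphi\circ\phi)\,\11_{\ord(h\circ\phi)\geq r}\ \psi(f)\,|\omega| .\qedhere
\]
\end{proof}

By Proposition \ref{prop:stable}, Theorem \ref{thm:hol} applies to all full and partial Fourier transforms of algebraic measures. For odd $p$, the bound $n$ cannot be lowered. Indeed, $\PP\WF(u)$ projects onto the singular support, which has dimension $n-p^{-e}$ in Example \ref{ex:sharp}.

\begin{example}\label{ex:isotropy}
Isotropy fails even for algebraic subsets of the wave front set that have the expected dimension. The example is the analogue of a well-known one for Artin--Schreier sheaves, see \cite{Be}. Let $p$ be odd, and let $u$ be the algebraic measure $\psi(y/x^p)\,dx\,dy$ on $K^2$. We claim that $((0,y_0),(0,1))$ lies in $\WF(u)$ for every $y_0\in K$.

Let $\varphi=\11_{B_r(0,y_0)}$. Take $x_1\neq0$ small and put $\xi_2=-x_1^{-p}$. Integrating over $y$, we find $\cF(\varphi u)(\xi_1,\xi_2)=q^{-r}\cF G(\xi_1)$, where
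$$
G(x)=\psi\big(y_0(x^{-1}-x_1^{-1})^p\big)\quad\text{if }|x^{-1}-x_1^{-1}|^p\leq q^r,
$$
and $G(x)=0$ otherwise. The function $G$ is nonzero. It is invariant under translations of norm at most $\kappa|x_1|^2$, for some $\kappa>0$ independent of $x_1$. Hence $\cF G(\xi_1)\neq0$ for some $\xi_1$ of norm $O(|x_1|^{-2})$. As $x_1\to0$ we have $|\xi_2|\to\infty$ and $\xi_1/\xi_2\to0$, which proves the claim.

So $\WF(u)$ contains the surface $\{x=\xi_1=0,\ \xi_2\neq0\}$, on which the symplectic form is nondegenerate.
\end{example}

\subsection{Unconditional cases}

Combining Remark \ref{rem:R3} with Theorem \ref{thm:smooth}, Corollary \ref{cor:AD} and Theorem \ref{thm:hol}, we obtain the following statements, which need no hypothesis.

\begin{cor}\label{cor:uncond}
Let $\mu$ be an algebraic measure of dimension $d$ on $K^n$, with $n$ arbitrary.
\begin{enumerate}
\item Suppose that $d\leq3$ and that $\mu$ has phase $0$. Then $\mu$ has thin singular support and satisfies the conclusions of Theorem \ref{thm:hol}. If moreover $\mu$ is invariant under $\cO^\times$, then $\cF\mu$ has thin singular support.
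\item Suppose that $d+p\leq4$. Then $\mu$ and $\cF\mu$ have thin singular support, and $\mu$ satisfies the conclusions of Theorem \ref{thm:hol}.
\end{enumerate}
\end{cor}

For instance, (2) applies to $\psi(P)$ for every polynomial $P$ in two variables in characteristic $2$.

\section{Zeta functions and generic smoothness}\label{sec:zeta}

\subsection{}
For a nonzero polynomial $G$ over $K$ in $m$ variables, Igusa's zeta function is
$$
Z_G(T)=\int_{\cO^m}T^{\ord G(x)}\,dx\ \in\QQ[[T]] .
$$
It is expected to be a rational function, as it is in characteristic zero; see \cite{Cl}. If we do not ask for a description of the singular support, this expectation can replace resolution of singularities.

\begin{thm}\label{thm:zeta}
Suppose that $Z_G$ is rational for every nonzero polynomial $G$ over $K$. Then, for every polynomial $P$ on $K^n$, the Fourier transform $u$ of $\psi(P)$ is locally constant on a dense open subset of $K^n$.
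\end{thm}
\begin{proof}
Fix a ball $V\subset K^n$. We must find a smaller ball on which $u$ is constant. For $\xi\in V$, $r\geq1$ and $0\leq j<p$, put
$$
v_{j,r}(\xi)=\vol\{x\in B_{-r}(0)\mid\psi(P(x)+\xi\cdot x)=\zeta^j\}.
$$
By (\ref{eq:Fmu}) we have $D_u(\xi,r)=q^{-nr}\sum_j\zeta^jv_{j,r}(\xi)$.

We have $|A(w)|\geq|w|$ when $|w|$ is large. So there is an integer $M\geq1$ with the following property. For all $\xi$, $r$, $j$ as above and all $x\in B_{-r}(0)$, every $w\in\AA^p(K)$ such that
$$
A(w)\in P(x)+\xi\cdot x-j\theta+t\cO
$$
satisfies $\ord w\geq-Mr$. Choose $L\geq\max(pM,\deg P)$, and consider the polynomials
$$
G_{j,\xi}(z,x,w)=z^L\big(A(z^{-M}w)-P(z^{-1}x)-z^{-1}\xi\cdot x+j\theta\big).
$$
By Proposition \ref{prop:psi}, the set of $w$ with $A(w)\in a+t\cO$ has volume $c/q$ if $\psi(a)=1$, and is empty otherwise. Hence, for $\ord z=r\geq1$,
\begin{equation}\label{eq:vol}
\vol\{(x,w)\in\cO^{n+p}\mid\ord G_{j,\xi}(z,x,w)>Lr\}=c\,q^{-1-(n+Mp)r}\,v_{j,r}(\xi).
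\end{equation}

Let $\nu$ be the norm form of the unramified quadratic extension of $K$ in an integral basis, so that $\ord\nu(a,b)=2\min(\ord a,\ord b)$. For $a\in K$ and $\ord z=r$ we have
$$
T^{\ord\nu(a,z^L)}-T^{\ord\nu(a,tz^L)}=(1-T^2)\,T^{2Lr}\,\11_{\ord a>Lr}.
$$
Take $a=G_{j,\xi}(z,x,w)$ and integrate over $\cO^{1+n+p}$. By (\ref{eq:vol}), the zeta functions of the $2p$ polynomials $\nu(G_{j,\xi},z^L)$ and $\nu(G_{j,\xi},tz^L)$ determine all the $v_{j,r}(\xi)$. They therefore determine the sequence $(D_u(\xi,r))_{r\geq1}$.

By assumption, these zeta functions lie in the countable field $\QQ(T)$. So only countably many sequences occur as $\xi$ runs over $V$. Each $D_u(\cdot,r)$ is locally constant, so the set of $\xi\in V$ which give a fixed sequence is closed. By Baire's theorem, one of these sets contains a ball. Lemma \ref{lem:flat} shows that $u$ is constant on that ball.
\end{proof}

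\end{document}
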